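\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[top=4cm, bottom=3.5cm, left=2cm, right=2cm]{geometry}

\title{Bracket polynomials and Rankin's exponent for algebraic patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\maketitle

\begin{abstract}
In 1961 R. A. Rankin constructed subsets of $[N]$ of density $\exp(-O_k((\log N)^{1/\lceil\log_2k\rceil}))$ containing no $k$-term arithmetic progression. His argument applies to any pattern of $k$ integers, and its exponent has never been improved. For four points the exponent is $1/2$, which F. A. Behrend had already obtained for three.

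We show that Rankin's exponent can be beaten for a dense set of real patterns. Specifically, for a dense set of algebraic $(\alpha_1,\ldots,\alpha_k)\in\R^k$ we construct subsets of $[N]$ of density $\exp(-O_\alpha((\log N)^{1/m}))$, where $m=\lceil\log_2(k-1)\rceil+1$, containing no non-trivial configuration $x+[\alpha_1h],\ldots,x+[\alpha_kh]$. This is a smaller exponent than Rankin's unless $k-1$ is a power of $2$. For example, the pattern $(-1,\,2^{1/4},\,-2^{1/4},\,2^{1/2})$ admits the exponent $1/3$. The same bounds hold for exact linear patterns in $\Z/p\Z$.

The sets are level sets of bracket polynomials, and their construction uses two embeddings of a number field. In the first the pattern is real, so that sums of squares are positive definite. In the second the linear relation satisfied by polynomials of degree $k-2$ on the pattern is convex. For $k\ge4$ no single embedding has both properties.

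We also show that the same four-point patterns are avoided by subsets of $\Z/p\Z$ of size $p^{1-o(1)}$ whose balanced functions have Gowers $U^2$-norm $O(p^{-1/4})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $r_k(N)$ for the size of the largest subset of $[N]:=\{1,\ldots,N\}$ with no $k$-term arithmetic progression. E. Szemer\'edi \cite{szem} proved that $r_k(N)=o(N)$, and much of additive combinatorics has grown out of attempts to find the true order of magnitude. Upper bounds of the shape $N\exp(-c(\log N)^{\varepsilon})$ are due to Z. Kelley and R. Meka \cite{km} when $k=3$, and appear for every $k$ in a recent preprint \cite{openai}. The known lower bounds have the same shape, and so attention turns to the exponent $\varepsilon$.

F. A. Behrend \cite{behrend} showed that $r_3(N)\ge N\exp(-O(\sqrt{\log N}))$, and R. A. Rankin \cite{rankin} that
\begin{equation}\label{eq:rankin}
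r_k(N)\ge N\exp\left(-O_k\left((\log N)^{1/\lceil\log_2k\rceil}\right)\right).
\end{equation}
See \cite{laba-lacey,obryant} for other treatments, and \cite[Appendix A]{mor} for general patterns of integers. The constant in Behrend's bound has recently been improved \cite{ehps,els-roth}, but the exponent in (\ref{eq:rankin}) is still the best known for every $k$.

The upper bounds indicate where to look for better examples. W. T. Gowers \cite{gowers} showed that the number of $k$-term progressions in a set is controlled by a certain norm $\|\cdot\|_{U^{k-1}}$. By work of B. Green, T. Tao and T. Ziegler \cite{gtz}, the functions for which this norm is large are those that correlate with nilsequences of degree $k-2$. These are closely related to \emph{bracket polynomials}, which are the functions built from ordinary polynomials by addition, multiplication and taking integer parts; see V. Bergelson and A. Leibman \cite{berg-leib}. M. Tointon \cite{tointon} showed that the phase of every constant-free bracket polynomial of degree $k-2$ has large $U^{k-1}$-norm.

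The sets of Behrend and Rankin are indeed defined by bracket polynomials, since the digits of an integer are bracket polynomials. However, they use only half of the available range of degrees. Rankin takes integer parts of expressions of degree at most $(k-1)/2$, and when $k=4$ he takes integer parts only of linear expressions. One may therefore ask whether the higher degrees that appear in the inverse theory can produce larger pattern-free sets. We show that they can, once the pattern is allowed to have irrational ratios.

Throughout this paper $[t]$ denotes the integer nearest to a real number $t$, chosen so that $t-[t]\in(-1/2,1/2]$.

\begin{definition}[Patterns]
A \emph{pattern of length $k$} is a tuple $\alpha=(\alpha_1,\ldots,\alpha_k)$ of distinct real numbers. It is \emph{algebraic} if every $\alpha_i$ is algebraic. We write $r_\alpha(N)$ for the size of the largest subset of $[N]$ containing no configuration
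\begin{equation}\label{eq:config}
x+[\alpha_1h],\ \ldots,\ x+[\alpha_kh]\qquad\qquad(x,h\in\Z)
\end{equation}
other than the \emph{trivial} ones, whose $k$ terms are all equal.
\end{definition}

The pattern $(0,1,\ldots,k-1)$ gives $r_k(N)$. For every pattern we have $r_\alpha(N)=o(N)$. This follows from the multidimensional Szemer\'edi theorem \cite{fk}, on restricting $h$ to small multiples of an integer $h_0$ for which every $\alpha_ih_0$ is very close to an integer. In particular, there is no congruence obstruction that makes (\ref{eq:config}) easy to avoid.

The simplest case of our main result is the following.

\begin{theorem}[Four points]\label{thm:four}
For every $N\ge3$ there is a subset of $[N]$ of size at least $N\exp(-O((\log N)^{1/3}))$ containing no non-trivial configuration
\[
x-h,\qquad x+[2^{1/4}h],\qquad x+[-2^{1/4}h],\qquad x+[2^{1/2}h].
\]
\end{theorem}

This pattern is not an isolated example. Every pattern, and in particular every arithmetic progression, has arbitrarily small perturbations to which the construction applies.

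\begin{theorem}[Beyond Rankin's exponent; rough statement]\label{thm:rough}
Let $k\ge3$, and set
\begin{equation}\label{eq:m}
m=m(k):=\lceil\log_2(k-1)\rceil+1.
\end{equation}
Then there is a set of algebraic patterns, dense in $\R^k$, each of which satisfies
\[
r_\alpha(N)\ge N\exp\left(-O_\alpha\left((\log N)^{1/m}\right)\right)\qquad\qquad(N\ge3).
\]
\end{theorem}

Theorem \ref{thm:precise} gives a precise statement, with an explicit condition on $\alpha$. We have $m(k)=\lceil\log_2k\rceil+1$ unless $k-1$ is a power of $2$, in which case $m(k)=\lceil\log_2k\rceil$. The first few exponents are as follows.
\[
\begin{array}{l|cccccc}
k&3&4&5&6,7,8&9&10,\ldots,16\\ \hline
\text{Rankin's exponent}&1/2&1/2&1/3&1/3&1/4&1/4\\
\text{Theorem \ref{thm:rough}}&1/2&1/3&1/3&1/4&1/4&1/5
\end{array}
\]

The gain does not come from the rounding in (\ref{eq:config}). It persists for exact patterns $x+a_1h,\ldots,x+a_kh$ in $\Z/p\Z$, which are controlled by the $U^{k-1}$-norm just as arithmetic progressions are. In that setting we can also see directly that the four-point construction is quadratic in nature. Recall that for $f:\Z/p\Z\to\R$ the $U^2$-norm is given by
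\[
\|f\|_{U^2}^4:=\E_{x,h,h'}f(x)f(x+h)f(x+h')f(x+h+h')=\sum_\xi|\hat f(\xi)|^4.
\]

\begin{theorem}[Four points modulo a prime]\label{thm:modp}
Let $p$ be a sufficiently large prime. Then there is an $s\in\Z/p\Z$, with $s^4\in\{2,3,\ldots,216\}$ and with $-1,s,-s,s^2$ distinct, such that the configurations
\begin{equation}\label{eq:config.p}
x-h,\qquad x+sh,\qquad x-sh,\qquad x+s^2h\qquad\qquad(h\ne0)
\end{equation}
are avoided by
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item a set $A\subset\Z/p\Z$ with $|A|\ge p\exp(-O((\log p)^{1/3}))$;
\item a set $A'\subset\Z/p\Z$ with $|A'|\ge p\exp(-O((\log p)^{1/2}))$ and $\big\|1_{A'}-|A'|/p\big\|_{U^2}\le2p^{-1/4}$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

Thus an argument for four-term progressions that applies equally to all four-point patterns in $\Z/p\Z$, or even just to those with algebraic coefficients of bounded degree and height, cannot give an upper bound with exponent greater than $1/3$.

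\begin{remark}
We do not improve the lower bound for $r_k(N)$ itself. Irrationality is essential to our method, as we explain in Remark \ref{rem:not.real}. Nor do we prove that the exponent $1/m$ is optimal.
\end{remark}

Let us describe the proof and its sources. Rankin's argument rests on the following observation. If the digits of a sequence of integers vary as polynomials of degree $D$, then the sum of their squares is a much smaller number, varies as a polynomial of degree $2D$, and is constant only if every digit is constant. One repeats this step for as long as the degree stays below $k$, and then pays the full price for making the last sequence constant. Now, the values of a polynomial of degree at most $k-2$ at $k$ points satisfy a linear relation. If that relation expressed one value as a convex combination of the others, then Behrend's construction would make the last sequence constant far more cheaply. At real points this never happens once $k\ge4$.

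It can happen at complex points. This was observed for quadratics by A. Sah, M. Sawhney and Y. Zhao \cite[\S4]{ssz}, whose work is the closest precursor of ours. Building on a construction of I. Ruzsa \cite[Appendix]{bhk}, they used such a complex identity to show that non-convex four-point patterns in $\Z^2$ need not have popular differences. The identity in Example \ref{ex:four} below is, after conjugation, one of theirs. At complex points, however, Rankin's step breaks down, because a sum of squares of non-constant complex polynomials can be constant.

The new idea here is that the two requirements can be met in different embeddings of one number field. We carry out Rankin's step in a real embedding and Behrend's in a complex one. Each step concludes that certain algebraic numbers are equal, and that conclusion does not depend on the embedding used to reach it.

In Section \ref{sec:defs} we set up notation and state the main theorem precisely. Sections \ref{sec:digits} and \ref{sec:two} contain the construction, which takes place in a ring of algebraic integers. In Section \ref{sec:transfer} we transfer it to $[N]$ and $\Z/p\Z$, and in Section \ref{sec:dense} we show that the patterns to which it applies are dense. We prove Theorem \ref{thm:modp} in Section \ref{sec:modp}. Two standard facts about number fields are proved in Appendix \ref{ap:orders}.

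\section{Conjugate-convex patterns}\label{sec:defs}

In this section we identify the patterns to which our construction applies, and reduce their study to a colouring problem.

Let $\alpha$ be a pattern of length $k\ge3$, and set
\[
\lambda_i=\lambda_i(\alpha):=\prod_{j\ne i}(\alpha_i-\alpha_j)^{-1}.
\]
If $P$ is a polynomial of degree less than $k$ then, by Lagrange interpolation, $\sum_i\lambda_iP(\alpha_i)$ is the coefficient of $t^{k-1}$ in $P$. Hence
\begin{equation}\label{eq:lagrange}
\sum_{i=1}^k\lambda_iP(\alpha_i)=0\qquad\qquad\text{whenever }\deg P\le k-2.
\end{equation}
The matrix $(\alpha_i^e)_{0\le e\le k-2,\,1\le i\le k}$ has rank $k-1$, and so (\ref{eq:lagrange}) determines the vector $\lambda$ up to a scalar.

\begin{definition}[Conjugate-convex pattern]
Let $\alpha$ be an algebraic pattern, and write $K:=\Q(\alpha_1,\ldots,\alpha_k)\subset\R$. We say that $\alpha$ is \emph{conjugate convex} if there is a field embedding $\sigma:K\to\C$ such that $\sigma(\lambda_i/\lambda_1)$ is a negative real number for every $i=2,\ldots,k$.
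\end{definition}

Since $\sum_i\lambda_i=0$, this says that applying $\sigma$ to (\ref{eq:lagrange}) expresses the first value as a convex combination of the others.

\begin{example}\label{ex:four}
If $s$ is an element of a commutative ring, and $P$ is a polynomial of degree at most $2$ over that ring, then
\begin{equation}\label{eq:identity}
2s^2P(-1)-(1+s^2)P(s)-(1+s^2)P(-s)+2P(s^2)=0.
\end{equation}
It is enough to check this for $P=1,t,t^2$. Now let $b$ be a positive integer that is not a square, and take $s=b^{1/4}$. The number $\sqrt b$ has a negative conjugate, so it is not a square in $\Q(\sqrt b)$. Thus $t^4-b$ is irreducible over $\Q$, and there is an embedding $\sigma:\Q(s)\to\C$ with $\sigma(s)=b^{1/4}\sqrt{-1}$. It sends the four coefficients in (\ref{eq:identity}) to
\[
-2\sqrt b,\qquad\sqrt b-1,\qquad\sqrt b-1,\qquad2.
\]
The pattern $(-1,s,-s,s^2)$ is therefore conjugate convex.
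\end{example}

Our construction gives a colouring, and it tolerates any bounded error in the configuration.

\begin{definition}[Approximate copies]
Let $E\ge0$. A tuple $(x_1,\ldots,x_k)\in\Z^k$ is an \emph{$E$-copy} of $\alpha$ if there exist $x,h\in\R$ such that $|x_i-x-\alpha_ih|\le E$ for every $i$. A tuple is \emph{constant} if its entries are all equal.
\end{definition}

\begin{theorem}[Beyond Rankin's exponent; precise statement]\label{thm:precise}
Let $\alpha$ be a conjugate-convex pattern of length $k\ge3$, and let $m$ be as in (\ref{eq:m}).
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $E\ge0$ and $N\ge3$ there is a colouring of $[N]$ with at most $\exp(O_{\alpha,E}((\log N)^{1/m}))$ colours in which every monochromatic $E$-copy of $\alpha$ is constant.
\item Suppose that the $\alpha_i$ are algebraic integers, that $p$ is an odd prime, and that $\pi:\Z[\alpha_1,\ldots,\alpha_k]\to\Z/p\Z$ is a ring homomorphism. Then there is a colouring of $\Z/p\Z$ with at most $\exp(O_\alpha((\log p)^{1/m}))$ colours in which every monochromatic tuple $(x+\pi(\alpha_1)h,\ldots,x+\pi(\alpha_k)h)$ is constant.
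\end{enumerate}
\end{theorem}

\begin{prop}[Conjugate-convex patterns are dense]\label{prop:dense}
For every $k\ge3$ the conjugate-convex patterns of length $k$ form a dense subset of $\R^k$.
\end{prop}

Every configuration (\ref{eq:config}) is a $\frac12$-copy of $\alpha$. On taking the largest colour class, Theorem \ref{thm:precise} (i) therefore gives Theorem \ref{thm:four} when combined with Example \ref{ex:four}, and Theorem \ref{thm:rough} when combined with Proposition \ref{prop:dense}.

Multiplying $\alpha$ by a positive integer changes neither its $E$-copies nor the ratios $\lambda_i/\lambda_1$. From here to the end of Section \ref{sec:transfer} we may therefore fix a pattern $\alpha$ whose entries are algebraic integers. We write
\[
\OO:=\Z[\alpha_1,\ldots,\alpha_k],\qquad\qquad d:=[K:\Q].
\]
We fix a $\Z$-basis $\omega_1,\ldots,\omega_d$ of $\OO$, and use it to identify $\OO$ with $\Z^d$ and $K$ with $\Q^d$. We write $\|\cdot\|$ for the $\ell^\infty$-norm on $\R^d$. Multiplication by $y\in K$ is given by a rational matrix $T_y$, which we allow to act on all of $\R^d$. Note that $\|yz\|\ll\|y\|\|z\|$ for $y,z\in K$. Implied constants may depend on $\alpha$, on the basis and on the system of equations under discussion.

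\begin{definition}[Invariant systems]
An \emph{invariant system} is a finite set $\MM\subset\OO^k$ such that $\sum_i\mu_i=0$ for every $\mu\in\MM$. Its \emph{solution space} is
\[
V=\Big\{y\in K^k:\sum_i\mu_iy_i=0\text{ for every }\mu\in\MM\Big\}.
\]
For $M\ge1$, let $B(M)$ be the set of elements of $\OO$ whose coordinates all lie in $[0,M)$. We write $\chi(V,M)$ for the least number of colours in a colouring of $B(M)$ for which every monochromatic element of $V\cap B(M)^k$ is constant.
\end{definition}

Since $V$ contains the constant tuples, the same number of colours suffices for any translate of $B(M)$ by an element of $\OO$. In particular, $\chi(V,2M+1)$ colours suffice for $\{y\in\OO:\|y\|\le M\}$. Moreover, since $\sum_iT_{\mu_i}=0$, there is a positive integer $C_0=C_0(\MM)$ such that
\begin{equation}\label{eq:C0}
\Big\|\sum_{i=1}^kT_{\mu_i}v_i\Big\|\le C_0\max_i\|v_i-v_1\|\qquad\qquad(\mu\in\MM;\ v_1,\ldots,v_k\in\R^d).
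\end{equation}

Every $K$-subspace of $K^k$ containing the constant tuples is the solution space of an invariant system: take a basis of its annihilator and clear denominators. This applies in particular to the spaces
\[
V_D:=\{(P(\alpha_1),\ldots,P(\alpha_k)):P\in K[t],\ \deg P\le D\}.
\]
The space $V_1$ consists of the exact copies of $\alpha$ in $K$, and the main step in the proof of Theorem \ref{thm:precise} is the following.

\begin{prop}\label{prop:ring}
If $\alpha$ is conjugate convex then $\log\chi(V_1,M)\ll(\log M)^{1/m}$ for every $M\ge3$.
\end{prop}

\section{Digits are locally linear}\label{sec:digits}

Bracket polynomials behave like genuine polynomials on sets where the relevant fractional parts are confined to short intervals; see \cite[\S3]{tointon}. We need this principle only for digits, where it amounts to the familiar device of preventing carries.

Let $q\ge2$ and $n\ge1$ be integers. Expanding each coordinate in base $q$, we may write every $y\in B(q^n)$ uniquely as
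\[
y=\sum_{j=0}^{n-1}y^{(j)}q^j,\qquad\qquad y^{(j)}\in B(q).
\]
We call the $y^{(j)}$ the \emph{digits} of $y$, and write $y^{(j)}_1,\ldots,y^{(j)}_d$ for the coordinates of $y^{(j)}$ when no other subscript is present.

\begin{definition}[Coarse type]
Let $\MM$ be an invariant system, and let $C_0$ be as in (\ref{eq:C0}). The \emph{coarse type} of $y\in B(q^n)$ is the list of the integers $\lfloor C_0y^{(j)}_a/q\rfloor$, for $0\le j<n$ and $1\le a\le d$.
\end{definition}

There are at most $C_0^{dn}$ coarse types. It is important that this bound does not depend on $q$.

\begin{lemma}[Digits of solutions are solutions]\label{lem:digits}
Let $V$ be the solution space of an invariant system $\MM$. Suppose that $y_1,\ldots,y_k\in B(q^n)$ have the same coarse type, and that $(y_1,\ldots,y_k)\in V$. Then for every $j$ the tuple $(y_1^{(j)},\ldots,y_k^{(j)})$ of their $j$th digits lies in $V$.
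\end{lemma}

\begin{proof}
Fix $\mu\in\MM$ and set $e_j:=\sum_i\mu_iy_i^{(j)}\in\OO$. Equality of the coarse types gives $\|y_i^{(j)}-y_1^{(j)}\|<q/C_0$, and so $\|e_j\|<q$ by (\ref{eq:C0}). On the other hand,
\[
\sum_je_jq^j=\sum_i\mu_iy_i=0.
\]
If the $e_j$ were not all zero, then the first non-zero one would lie in $q\OO$, and would therefore have norm at least $q$. Hence every $e_j$ vanishes.
\end{proof}

\section{Positivity in two embeddings}\label{sec:two}

We now prove Proposition \ref{prop:ring}. It follows from two lemmas. The first is Behrend's argument, performed in the embedding $\sigma$.

\begin{lemma}[Equations with a convex conjugate]\label{lem:convex}
Let $\mu\in\OO^k$ satisfy $\sum_i\mu_i=0$ and $\mu_1\ne0$, and let $W$ be the solution space of $\{\mu\}$. Suppose that there is an embedding $\sigma:K\to\C$ such that $\sigma(\mu_i/\mu_1)$ is a negative real number for every $i\ge2$. Then
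\[
\log\chi(W,M)\ll(\log M)^{1/2}\qquad\qquad(M\ge3).
\]
\end{lemma}

The second is Rankin's argument, performed in the given embedding $K\subset\R$.

\begin{lemma}[Halving the degree]\label{lem:squares}
Let $D$ and $\ell$ be positive integers with $2D\le k-1$. Suppose that $\log\chi(V_{2D},M)\ll(\log M)^{1/\ell}$ for every $M\ge3$. Then
\[
\log\chi(V_D,M)\ll(\log M)^{1/(\ell+1)}\qquad\qquad(M\ge3).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:ring}]
Let $\mu\in\OO^k$ be a non-zero integer multiple of $\lambda(\alpha)$, and let $W$ be the solution space of $\{\mu\}$. Set $r:=\lfloor\log_2(k-2)\rfloor$. Since $2^r\le k-2$, the relation (\ref{eq:lagrange}) shows that $V_{2^r}\subset W$. As $\alpha$ is conjugate convex, Lemma \ref{lem:convex} gives
\[
\log\chi(V_{2^r},M)\le\log\chi(W,M)\ll(\log M)^{1/2}.
\]
Applying Lemma \ref{lem:squares} $r$ times, with $D=2^{r-1},\ldots,2,1$ in turn, we obtain $\log\chi(V_1,M)\ll(\log M)^{1/(r+2)}$. Finally, $r+1=\lceil\log_2(k-1)\rceil$, and so $r+2=m$.
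\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Set $n:=\lceil(\log M)^{1/2}\rceil$ and $q:=\lceil M^{1/n}\rceil$, so that $B(M)\subset B(q^n)$. Colour each $y\in B(q^n)$ by its coarse type together with the real number
\[
H(y):=\sum_{j=0}^{n-1}|\sigma(y^{(j)})|^2=\sum_{a,a'=1}^d\sigma(\omega_a)\overline{\sigma(\omega_{a'})}\sum_{j=0}^{n-1}y^{(j)}_ay^{(j)}_{a'}.
\]
Each of the $d^2$ inner sums on the right is an integer in $[0,nq^2)$, and so $H$ takes at most $(nq^2)^{d^2}$ values. The logarithm of the number of colours is therefore $O(n+\log q)=O((\log M)^{1/2})$.

Suppose that $(y_1,\ldots,y_k)\in W$ is monochromatic. For $i\ge2$ set $w_i:=-\sigma(\mu_i/\mu_1)$; these are positive real numbers with sum $1$. Write $z_{ij}:=\sigma(y_i^{(j)})$ for the image of the $j$th digit of $y_i$. Lemma \ref{lem:digits} gives $\sum_i\mu_iy_i^{(j)}=0$. Dividing by $\mu_1$ and applying $\sigma$, we see that
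\[
z_{1j}=\sum_{i=2}^kw_iz_{ij}.
\]
Expanding the squares therefore gives
\[
\sum_{i=2}^kw_i|z_{ij}-z_{1j}|^2=\sum_{i=2}^kw_i|z_{ij}|^2-|z_{1j}|^2.
\]
The sum over $j$ of the right-hand side is $\sum_{i\ge2}w_iH(y_i)-H(y_1)$, which is zero because the $H(y_i)$ are equal. Hence $z_{ij}=z_{1j}$ for all $i$ and $j$. Since $\sigma$ is injective, the $y_i$ have the same digits, and so they are equal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:squares}]
Set $n:=\lceil(\log M)^{1/(\ell+1)}\rceil$ and $q:=\lceil M^{1/n}\rceil$. For $y\in B(q^n)$ define
\[
S(y):=\sum_{j=0}^{n-1}(y^{(j)})^2\in\OO,
\]
the squares being taken in the ring $\OO$. There is a constant $C\ge1$ such that $\|S(y)\|\le Cnq^2$ for all such $y$. Fix a colouring of $\{z\in\OO:\|z\|\le Cnq^2\}$ with $\chi(V_{2D},2Cnq^2+1)$ colours in which every monochromatic element of $V_{2D}$ is constant.

Colour each $y\in B(q^n)$ by its coarse type, taken with respect to an invariant system defining $V_D$, together with the colour of $S(y)$. Since $\log(2Cnq^2+1)\ll(\log M)^{\ell/(\ell+1)}$, the logarithm of the number of colours is
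\[
O(n)+O\left((\log(2Cnq^2+1))^{1/\ell}\right)=O\left((\log M)^{1/(\ell+1)}\right).
\]

Suppose that $(y_1,\ldots,y_k)\in V_D$ is monochromatic. By Lemma \ref{lem:digits}, for each $j$ there is a polynomial $P_j\in K[t]$ of degree at most $D$ such that $y_i^{(j)}=P_j(\alpha_i)$ for every $i$. Set $P:=\sum_jP_j^2$. Then $S(y_i)=P(\alpha_i)$, and so $(S(y_1),\ldots,S(y_k))$ is a monochromatic element of $V_{2D}$. It is therefore constant. Since $\deg P\le2D<k$, it follows that $P$ is a constant polynomial.

If the largest degree $e$ of any $P_j$ were positive, then the coefficient of $t^{2e}$ in $P$ would be a sum of squares of elements of $K$, not all zero. As $K\subset\R$, this coefficient would be positive, which is impossible. Thus every $P_j$ is constant, and $y_1=\cdots=y_k$.
\end{proof}

\begin{remark}
Lemma \ref{lem:squares} does not require $\alpha$ to be conjugate convex. Starting from the trivial bound $\chi(V_D,M)\le\lceil M\rceil^d$ with $D=2^{\lfloor\log_2(k-1)\rfloor}$, it gives $\log\chi(V_1,M)\ll(\log M)^{1/\lceil\log_2k\rceil}$. Together with the results of the next section, this extends Rankin's bound (\ref{eq:rankin}) to every algebraic pattern.
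\end{remark}

\begin{remark}\label{rem:not.real}
When $k\ge4$ the two embeddings must be different. Indeed, applying (\ref{eq:lagrange}) to $(t-\alpha_1)^2$ gives
\[
\sum_{i=2}^kw_i(\sigma(\alpha_i)-\sigma(\alpha_1))^2=0,
\]
where the $w_i=-\sigma(\lambda_i/\lambda_1)$ are positive. The $\sigma(\alpha_i)$ are distinct, so they cannot all be real. In particular, no pattern of four or more rational numbers is conjugate convex. For rational patterns one is left with non-convex equations with integer coefficients, of the kind studied by Ruzsa \cite{ruzsa}. For the four-term progression the equation is $y_1-3y_2+3y_3-y_4=0$, and the conclusion of Lemma \ref{lem:convex} is false, since every tuple $(y,y',y',y)$ is a solution.
\end{remark}

\section{Colourings of $[N]$ and of $\Z/p\Z$}\label{sec:transfer}

To deduce Theorem \ref{thm:precise} from Proposition \ref{prop:ring} we need maps from $[N]$ and $\Z/p\Z$ into $\OO$ that turn copies of $\alpha$ into elements of $V_1$. Such maps exist once the domain has been cut into boundedly many pieces. They come from the following two lemmas, which we prove in Appendix \ref{ap:orders}.

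\begin{lemma}\label{lem:eigen}
There is a non-zero vector $\theta\in\R^d$ such that $T_y\theta=y\theta$ for every $y\in K$. On the right-hand side $y$ is regarded as a real scalar.
\end{lemma}

\begin{lemma}\label{lem:kernel}
There are constants $c_1,C_1>0$ with the following property. If $p$ is prime and $\pi:\OO\to\Z/p\Z$ is a ring homomorphism, then every element of $\Z/p\Z$ has a preimage $y$ with $\|y\|\le C_1p^{1/d}$, and every non-zero $z\in\ker\pi$ satisfies $\|z\|\ge c_1p^{1/d}$.
\end{lemma}

For the integers we use a tuple of linear bracket polynomials. This is a version of the cut-and-project construction of Y. Meyer \cite{meyer}.

\begin{prop}[Transfer to the integers]\label{prop:transfer.Z}
Let $\MM$ be an invariant system with solution space $V$, and let $E'\ge0$. Then $[N]$ has a colouring with $O_{E'}(\chi(V,O(N)))$ colours in which every monochromatic tuple $(x_1,\ldots,x_k)$ satisfying the real inequalities
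\begin{equation}\label{eq:approx}
\Big|\sum_i\mu_ix_i\Big|\le E'\qquad\qquad(\mu\in\MM)
\end{equation}
is constant.
\end{prop}

\begin{proof}
Let $\theta$ be given by Lemma \ref{lem:eigen}. Choose $\varepsilon\in(0,1]$ with $\varepsilon E'\|\theta\|\le1/2$, and set $R:=\lceil1/(\varepsilon\|\theta\|)\rceil$. For $x\in[N]$ define
\[
\tilde x:=(\lfloor\varepsilon\theta_1x\rfloor,\ldots,\lfloor\varepsilon\theta_dx\rfloor)\in\Z^d=\OO,\qquad\qquad f(x):=\varepsilon x\theta-\tilde x\in[0,1)^d.
\]
We have $\|\tilde x\|\ll N$, so the points $\tilde x$ can be coloured with $\chi(V,O(N))$ colours in such a way that every monochromatic element of $V$ is constant. Divide $[0,1)^d$ into half-open cubes of side $1/(2C_0)$. Colour $x$ by the colour of $\tilde x$, the cube containing $f(x)$, and the residue of $x$ modulo $R$.

Suppose that $(x_1,\ldots,x_k)$ is monochromatic and satisfies (\ref{eq:approx}). For $\mu\in\MM$, Lemma \ref{lem:eigen} gives
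\[
\sum_iT_{\mu_i}\tilde x_i=\varepsilon\Big(\sum_i\mu_ix_i\Big)\theta-\sum_iT_{\mu_i}f(x_i).
\]
The first term on the right has norm at most $1/2$ by the choice of $\varepsilon$. The second has norm less than $1/2$ by (\ref{eq:C0}). The left-hand side lies in $\Z^d$, and so it is zero. Thus $(\tilde x_1,\ldots,\tilde x_k)$ is a monochromatic element of $V$, and is therefore constant.

It follows that $\varepsilon|x_i-x_1|\|\theta\|=\|f(x_i)-f(x_1)\|<1$, and hence that $|x_i-x_1|<R$. Since $x_i\equiv x_1\pmod R$, we conclude that $x_i=x_1$.
\end{proof}

\begin{prop}[Transfer to $\Z/p\Z$]\label{prop:transfer.p}
Let $\MM$ be an invariant system with solution space $V$, let $p$ be prime, and let $\pi:\OO\to\Z/p\Z$ be a ring homomorphism. Then $\Z/p\Z$ has a colouring with $O(\chi(V,O(p)))$ colours in which every monochromatic tuple $(x_1,\ldots,x_k)$ satisfying
\begin{equation}\label{eq:modp}
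\sum_i\pi(\mu_i)x_i=0\qquad\qquad(\mu\in\MM)
\end{equation}
is constant.
\end{prop}

\begin{proof}
By Lemma \ref{lem:kernel} we may choose, for each $x\in\Z/p\Z$, a preimage $\tilde x\in\OO$ with $\|\tilde x\|\le C_1p^{1/d}$. Colour these preimages with $\chi(V,O(p))$ colours so that every monochromatic element of $V$ is constant, and cover them by $O(1)$ disjoint half-open cubes of side $c_1p^{1/d}/C_0$. Colour $x$ by the colour of $\tilde x$ and the cube containing $\tilde x$.

If $(x_1,\ldots,x_k)$ is monochromatic and satisfies (\ref{eq:modp}), then for each $\mu\in\MM$ the element $\sum_i\mu_i\tilde x_i$ lies in $\ker\pi$. By (\ref{eq:C0}) its norm is less than $c_1p^{1/d}$, and so it is zero by Lemma \ref{lem:kernel}. Thus $(\tilde x_1,\ldots,\tilde x_k)$ is a monochromatic element of $V$. It is therefore constant, and so is $(x_1,\ldots,x_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
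Let $\MM$ be an invariant system with solution space $V_1$, so that $\sum_i\mu_i=\sum_i\mu_i\alpha_i=0$ for every $\mu\in\MM$. Every $E$-copy of $\alpha$ then satisfies (\ref{eq:approx}) with $E'=E\max_{\mu\in\MM}\sum_i|\mu_i|$. Part (i) therefore follows from Propositions \ref{prop:ring} and \ref{prop:transfer.Z}. Similarly, every tuple $(x+\pi(\alpha_i)h)_i$ satisfies (\ref{eq:modp}), and so part (ii) follows from Propositions \ref{prop:ring} and \ref{prop:transfer.p}.
\end{proof}

\begin{remark}
The colouring behind Theorem \ref{thm:four} is explicit. The digits of $\tilde x$ have coordinates that are linear bracket polynomials in $x$, and there are $O((\log N)^{1/3})$ of them. The four coordinates of $S(\tilde x)$ are bracket quadratics. We translate $S(\tilde x)$ into a box and take its digits, obtaining $O((\log N)^{1/3})$ further bracket quadratics. Apart from a bounded amount of information, the colour of $x$ consists of the coarse sizes of all these digits and the value of $H$ on the second set of digits. For general $k$ we take integer parts of bracket polynomials of degrees $1,2,4,\ldots,2^{\lfloor\log_2(k-2)\rfloor}$.
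\end{remark}

\section{Conjugate-convex patterns are dense}\label{sec:dense}

To prove Proposition \ref{prop:dense} we first choose the relation (\ref{eq:lagrange}), with coefficients in $\Q(\sqrt2)$, and then solve for a pattern that satisfies it. The two real embeddings of $\Q(\sqrt2)$ allow us to prescribe the approximate size of each coefficient and, independently, the sign of its conjugate.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Tuples with distinct entries are dense in $\R^k$, so it suffices to approximate a given pattern $\beta$. Set $\nu:=\lambda(\beta)$, and consider the $k-2$ equations
\begin{equation}\label{eq:system}
\sum_{i=1}^k\mu_i\alpha_i^e=0\qquad\qquad(e=1,\ldots,k-2).
\end{equation}
We regard $\alpha_3,\ldots,\alpha_k$ as real unknowns, and $\mu_1,\ldots,\mu_k,\alpha_1,\alpha_2$ as real parameters. By (\ref{eq:lagrange}), the equations hold when $(\mu,\alpha)=(\nu,\beta)$. Their Jacobian matrix with respect to the unknowns is
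\[
J=(e\mu_i\alpha_i^{e-1})_{1\le e\le k-2,\ 3\le i\le k},\qquad\qquad\det J=(k-2)!\prod_{i=3}^k\mu_i\prod_{3\le i<j\le k}(\alpha_j-\alpha_i).
\]
Thus $J$ is invertible at and near $(\nu,\beta)$. By the implicit function theorem, whenever $(\mu,\alpha_1,\alpha_2)$ is sufficiently close to $(\nu,\beta_1,\beta_2)$ the system (\ref{eq:system}) has a real solution for which $\alpha$ is as close as we please to $\beta$. In particular, we may assume that the $\alpha_i$ are distinct and the $\mu_i$ are non-zero.

We now choose the parameters. Take $\alpha_1$ and $\alpha_2$ to be rational. Write $\tau$ for the non-trivial automorphism of $\Q(\sqrt2)$. The pairs $(y,\tau(y))$ with $y\in\Q(\sqrt2)$ are dense in $\R^2$, and so for $i=2,\ldots,k$ we may choose $\mu_i\in\Q(\sqrt2)$, arbitrarily close to $\nu_i$, with $\tau(\mu_i)>0$. Set $\mu_1:=-(\mu_2+\cdots+\mu_k)$. Then $\tau(\mu_1)<0$, and $\mu_1$ is close to $\nu_1$ because $\sum_i\nu_i=0$. Let $\alpha$ be the resulting pattern.

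We claim that $\alpha$ is algebraic. If not, then the finitely generated field $L:=\Q(\sqrt2,\alpha_3,\ldots,\alpha_k)$ has positive transcendence degree, and so carries a non-zero derivation $\partial$. This derivation vanishes on $\Q(\sqrt2)$, and so applying it to (\ref{eq:system}) gives $J(\partial\alpha_3,\ldots,\partial\alpha_k)^T=0$. Since $J$ is invertible, $\partial$ vanishes on all of the generators of $L$, which is a contradiction.

Finally, (\ref{eq:system}) and the equation $\sum_i\mu_i=0$ say that $\sum_i\mu_iP(\alpha_i)=0$ whenever $\deg P\le k-2$. Hence $\mu$ is a scalar multiple of $\lambda(\alpha)$. Extend $\tau$ to an embedding of the number field $L$ into $\C$, and let $\sigma$ be its restriction to $\Q(\alpha_1,\ldots,\alpha_k)$. For $i\ge2$ we then have
\[
\sigma(\lambda_i(\alpha)/\lambda_1(\alpha))=\tau(\mu_i)/\tau(\mu_1)<0,
\]
and so $\alpha$ is conjugate convex.
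\end{proof}

This completes the proof of Theorem \ref{thm:rough}.

\section{Four-point patterns modulo a prime}\label{sec:modp}

In this section we prove Theorem \ref{thm:modp}. We begin by checking that finitely many of the patterns of Example \ref{ex:four} are enough to cover all large primes.

\begin{lemma}\label{lem:fourth}
For every prime $p\ge5$ there is an integer $b$ with $2\le b\le216$ that is not a perfect square but is a fourth power modulo $p$.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of $(\Z/p\Z)^\times$ by its subgroup of fourth powers, and let $\Lambda$ be the kernel of the homomorphism $\Z^2\to G$ given by $(i,j)\mapsto2^i3^j$. The group $G$ is cyclic, and so $\Z^2/\Lambda$ is cyclic. Since $\Z^2/2\Z^2$ is not cyclic, $\Lambda$ is not contained in $2\Z^2$. As $\Lambda$ contains $4\Z^2$, it therefore contains a pair $(i,j)\in\{0,1,2,3\}^2$ whose entries are not both even. Take $b=2^i3^j$.
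\end{proof}

Fix such a $b$, and an $s\in\Z/p\Z$ with $s^4=b$. Let $\alpha=(-1,b^{1/4},-b^{1/4},b^{1/2})$, which is conjugate convex by Example \ref{ex:four}. Then $\OO=\Z[b^{1/4}]\cong\Z[t]/(t^4-b)$, and so there is a ring homomorphism $\pi:\OO\to\Z/p\Z$ with $\pi(b^{1/4})=s$. There are only finitely many possibilities for $b$, and so all constants depending on $\alpha$ may be taken to be absolute. In particular, Lemma \ref{lem:kernel} shows that $-1,s,-s,s^2$ are distinct once $p$ is large.

\begin{proof}[Proof of Theorem \ref{thm:modp} (i)]
Take $A$ to be the largest class of the colouring given by Theorem \ref{thm:precise} (ii).
\end{proof}

For part (ii) we replace the sum of squares of digits by a genuine quadratic polynomial, in the spirit of Ruzsa's construction for five-term progressions \cite[Appendix]{bhk}.

\begin{proof}[Proof of Theorem \ref{thm:modp} (ii)]
Apply Lemma \ref{lem:convex} and Proposition \ref{prop:transfer.p} to the vector of coefficients in Example \ref{ex:four}, and take the largest colour class. This gives a set $Y\subset\Z/p\Z$ of density $\delta\ge\exp(-O(\sqrt{\log p}))$ in which the equation
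\begin{equation}\label{eq:Y}
2s^2y_1-(1+s^2)y_2-(1+s^2)y_3+2y_4=0
\end{equation}
has only constant solutions.

Given a polynomial $P(x)=u_2x^2+u_1x+u_0$ over $\Z/p\Z$, set $A_P:=\{x:P(x)\in Y\}$. If $P$ is not constant then $A_P$ contains no configuration (\ref{eq:config.p}). Indeed, applying (\ref{eq:identity}) to the polynomial $t\mapsto P(x+th)$ shows that the values of $P$ on such a configuration satisfy (\ref{eq:Y}). They would therefore be equal, whereas $P$ takes no value more than twice.

It remains to choose $P$ so that $A_P$ is uniform. We choose $u_0,u_1,u_2$ independently and uniformly at random. Set $g:=1_Y-\delta$ and $G(t):=\E_yg(y)g(y+t)$, so that $|g|,|G|\le1$ and $\E_tG(t)=0$. Given $x,h,h'$, write $w:=u_2(2x+h+h')+u_1$. Then
\[
P(x+h+h')=P(x)+(h+h')w,\qquad\qquad P(x+h)=P(x+h')+(h-h')w.
\]

Suppose that $h$, $h'$ and $h+h'$ are non-zero. If $P(x)=P(x+h')=w=0$ then $P$ vanishes at the three distinct points $x$, $x+h'$ and $x+h+h'$, and so $P=0$. The linear map $P\mapsto(P(x),P(x+h'),w)$ is therefore a bijection, and these three quantities are independent and uniformly distributed. Hence
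\[
\E_P\,g(P(x))g(P(x+h))g(P(x+h'))g(P(x+h+h'))=\E_wG((h+h')w)G((h-h')w).
\]
The excluded pairs $(h,h')$ make up a proportion at most $3/p$ of all pairs, and so
\[
\E_P\|g\circ P\|_{U^2}^4\le\E_{w,h,h'}G((h+h')w)G((h-h')w)+\frac6p.
\]
Since $p$ is odd, $h+h'$ and $h-h'$ are independent and uniformly distributed. Each $w\ne0$ therefore contributes zero to the average on the right, and we obtain $\E_P\|g\circ P\|_{U^2}^4\le7/p$.

By Markov's inequality, $\|g\circ P\|_{U^2}\le2p^{-1/4}$ with probability at least $9/16$. The probability that $P$ is constant is $p^{-2}$, and so we may fix a non-constant $P$ satisfying this bound. Set $A':=A_P$, so that $g\circ P=1_{A'}-\delta$. Separating off the zero Fourier coefficient gives
\[
\big(|A'|/p-\delta\big)^4+\big\|1_{A'}-|A'|/p\big\|_{U^2}^4=\|g\circ P\|_{U^2}^4\le16/p.
\]
This proves the required uniformity. It also shows that $|A'|/p\ge\delta-2p^{-1/4}$, which is at least $\delta/2$ when $p$ is large.
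\end{proof}

\appendix

\section{Basic properties of rings of algebraic integers}\label{ap:orders}

Here we prove the two standard lemmas used in Section \ref{sec:transfer}. We keep the notation of Section \ref{sec:defs}.

\begin{proof}[Proof of Lemma \ref{lem:eigen}]
Let $\theta_1,\ldots,\theta_d\in K\subset\R$ be the basis dual to $\omega_1,\ldots,\omega_d$ with respect to the trace form, and set $\theta:=(\theta_1,\ldots,\theta_d)$. For every $z\in K$ we have
\[
z=\sum_a\operatorname{Tr}(z\theta_a)\omega_a=\sum_a\operatorname{Tr}(z\omega_a)\theta_a.
\]
The first expansion shows that the $(a,a')$-entry of $T_y$ is $\operatorname{Tr}(y\omega_{a'}\theta_a)$. The second, applied to $z=y\theta_a$, then gives
\[
(T_y\theta)_a=\sum_{a'}\operatorname{Tr}(y\theta_a\omega_{a'})\theta_{a'}=y\theta_a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
The homomorphism $\pi$ is surjective, since $\pi(1)=1$, and so its kernel has index $p$ in $\OO$. If $z\in\ker\pi$ is non-zero then $z\OO\subset\ker\pi$, and hence
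\[
p\le[\OO:z\OO]=|\det T_z|\ll\|z\|^d.
\]
This proves the second assertion.

For the first, note that $B(\lfloor p^{1/d}\rfloor+1)$ has more than $p$ elements. Two of them have the same image under $\pi$, and so there is a non-zero $z\in\ker\pi$ with $\|z\|\le p^{1/d}$. Given $y\in\OO$, write $y/z=w+f$ with $w\in\OO$ and $\|f\|\le1$. Then $zf=y-zw$ lies in $\OO$, has the same image as $y$, and satisfies $\|zf\|\ll\|z\|\|f\|\le p^{1/d}$.
\end{proof}

\end{document}
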